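\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\T}{\mathrm T}
\newcommand{\bT}{\overline{\mathrm T}}
\newcommand{\rmB}{\mathrm B}
\newcommand{\kF}{\mathcal F}
\newcommand{\kK}{\mathcal K}
\newcommand{\kH}{\mathcal H}
\newcommand{\kE}{\mathcal E}
\newcommand{\kG}{\mathcal G}
\newcommand{\gd}{\mathfrak g_d}
\newcommand{\sd}{\mathfrak s_d}
\newcommand{\rd}{\mathfrak r_d}
\newcommand{\ad}{\mathfrak a_d}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

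\begin{document}
\title[The upper tail in the frog model]{Moderate deviations and error bounds for the upper tail in the frog model on $\Z^d$ with $d\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T(0,x)$ be the first passage time of the frog model on $\Z^d$, $d\ge2$, and let $\mu$ be its time constant. Can, Kubota and Nakajima found the leading order of $\log\pp(\T(0,x)>\mu(x)+t)$ for $t$ proportional to $|x|$. We prove that, uniformly in all $x\ne0$ and $t\ge1$,
\[
\log\pp\bigl(\T(0,x)>\mu(x)+t\bigr)=-\Phi(t)+O\bigl(t^{1/2+\e}+|x|^{\ad+\e}\bigr).
\]
Here $\Phi(t)$ is the cost for independent walks, one from each site, to avoid a given vertex up to time $t$, and $\ad=d\chi/(d-1+\chi)\le d/(2d-1)$, where $\chi$ is the fluctuation exponent. Thus the large deviation asymptotics hold with a power saving and extend to all $t\ge|x|^{d/(2d-1)+\e}$. The exponent $1/2$ is optimal. Nothing is assumed about the limit shape.
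\end{abstract}
\maketitle

\section{Introduction}
The frog model is a particle version of the reaction $X+Y\to2X$, in which infected particles perform random walks and susceptible ones wait at their initial sites. Alves, Machado and Popov \cite{AMP} showed that the infected region grows linearly and has a limit shape. We are interested in the probability that the infection arrives late at a given site.

In one dimension, this question was first examined by B\'erard and Ram\'irez \cite{BR}. Can, Kubota and Nakajima \cite{CKN1} then showed that a delay of order $n$ over a distance $n$ has a cost of order $\sqrt n$, and they identified the constant. The same authors recently treated dimensions $d\ge2$ \cite{CKN}. There the cheapest way to produce a macroscopic delay is for the particles near the target to keep missing it.

Their theorem gives the leading order only, and only for delays comparable to the distance. In this paper we ask how accurately the avoidance of the target describes the upper tail, and how small the delay may be. One inequality addresses both questions.

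\subsection{Model and main result}
Let $d\ge2$, and let $(S^x_k)_{k\ge0}$, $x\in\Z^d$, be independent simple random walks with $S^x_0=x$. We call $S^x$ the frog at $x$. Put $\tau(x,y)=\inf\{k\ge0:S^x_k=y\}$ and
\begin{equation}\label{eq:T}
\T(x,y)=\inf\Bigl\{\sum_{i=0}^{m-1}\tau(x_i,x_{i+1}):\ m\ge1,\ x_0=x,\ x_m=y,\ x_i\in\Z^d\Bigr\}.
\end{equation}
This is the time at which $y$ is activated if initially only the frog at $x$ is active. By \cite{AMP}, there is a norm $\mu$ such that $\T(0,\lfloor nv\rfloor)/n\to\mu(v)$ almost surely and in $L^1$.

Let $\gd$ be the probability that $S^0$ never returns to $0$. Set $\sd(t)=t$ and $\rd=\gd$ for $d\ge3$, and set $\mathfrak s_2(t)=t/\log t$ and $\mathfrak r_2=\pi$. The main theorem of \cite{CKN} states that, for a unit vector $v$ and $\xi>0$,
\begin{equation}\label{eq:CKN}
\log\pp\bigl(\T(0,\lfloor nv\rfloor)\ge(\mu(v)+\xi)n\bigr)=-(\rd\xi+o(1))\,\sd(n).
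\end{equation}

Our result involves two further quantities. The first is the \emph{avoidance cost}
\[
\Phi(t)=-\log\pp\bigl(\tau(z,0)>t\text{ for all }z\ne0\bigr).
\]
It satisfies $\Phi(t)=\gd t+O(\sqrt t)$ for $d\ge3$ and $\Phi(t)\sim\pi t/\log t$ for $d=2$; see Lemma~\ref{lem:Phi}. The second is the \emph{fluctuation exponent}
\[
\chi=\inf\Bigl\{\gamma>0:\ \pp\bigl(|\T(0,x)-\E\T(0,x)|>|x|^\gamma\bigr)=O(|x|^{-j})\text{ for every }j\Bigr\}.
\]
Kubota's concentration inequality \eqref{eq:K2} gives $\chi\le1/2$. Hence
\[
\ad:=\frac{d\chi}{d-1+\chi}\le\frac d{2d-1}.
\]

\begin{theo}\label{theo:main}
Let $d\ge2$, $\alpha>\ad$ and $\beta>1/2$. There is a constant $C$ such that, for all $x\in\Z^d\setminus\{0\}$ and all $t\ge1$,
\begin{equation}\label{eq:main}
\Bigl|\log\pp\bigl(\T(0,x)>\mu(x)+t\bigr)+\Phi(t)\Bigr|\le C\bigl(t^\beta+|x|^\alpha\bigr).
\end{equation}
In particular, this holds for every $\alpha>d/(2d-1)$. If $d\ge3$, then $\Phi(t)$ may be replaced by $\gd t$.
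\end{theo}

\begin{cor}\label{cor}
Let $d\ge2$ and $\e>0$.
\begin{itemize}
\item[(i)] As $t\to\infty$, uniformly over all $x\neq0$ with $|x|^{\ad+\e}\le t$,
\[
\frac{-1}{\sd(t)}\log\pp\bigl(\T(0,x)>\mu(x)+t\bigr)\longrightarrow\rd .
\]
This range contains all $t\ge|x|^{d/(2d-1)+\e}$.
\item[(ii)] For every unit vector $v$ and every $\xi>0$,
\[
\log\pp\bigl(\T(0,\lfloor nv\rfloor)\ge(\mu(v)+\xi)n\bigr)=
\begin{cases}
-\Phi(\xi n)+O(n^{2/3+\e})&\text{if }d=2,\\
-\gd\xi n+O(n^{d/(2d-1)+\e})&\text{if }d\ge3.
\end{cases}
\]
\end{itemize}
\end{cor}

Part (i) follows from \eqref{eq:main} with $\ad<\alpha<\ad+\e$ and $\beta<1$. Part (ii) follows from $\mu(\lfloor nv\rfloor)=n\mu(v)+O(1)$, since $\Phi$ has bounded increments. Each part implies \eqref{eq:CKN}.

The next statement shows that \eqref{eq:main} is false for $\beta<1/2$.

\begin{prop}\label{prop:sharp}
There is $c>0$ such that, for every fixed $x\ne0$ and all large $t$,
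\[
\log\pp\bigl(\T(0,x)>\mu(x)+t\bigr)+\Phi(t)\ge c\,\sd(t)/\sqrt t .
\]
\end{prop}

\subsection{Discussion and related results}
\subsubsection{On the exponent $\ad$}
For first-passage percolation with bounded weights, Lam and Nakajima \cite{LN} showed, under hypotheses on concentration and on the curvature of the limit shape, that a delay $s$ over a distance $n$ has cost $(s/n^\chi)^{d/(1-\chi)+o(1)}$. This cost is of order $s$ precisely when $s=n^{\ad+o(1)}$. Heuristically, then, a delay below $n^{\ad}$ in the frog model is cheaper to produce along the way than at the target. We therefore expect $\ad$ to be the exact threshold in Corollary~\ref{cor}(i). The predicted value $\chi=1/3$ in the plane would give $\mathfrak a_2=1/2$.

We do not prove that $\ad$ is optimal, nor that $\chi<1/2$. Some information on fluctuations is unavoidable, however. If \eqref{eq:main} holds for some $\alpha,\beta\in(0,1)$, then taking $t=|x|^\alpha\log^2|x|$ and using \eqref{eq:K1} below gives $\E(\T(0,x)-\mu(x))_+=O(|x|^\alpha\log^2|x|)$. Since $\E\T(0,x)\ge\mu(x)$, the same bound holds for $\E|\T(0,x)-\mu(x)|$. Any $\alpha<1/2$ would thus give a power saving for the fluctuations. For the frog model, the variance is known to be sublinear \cite{CN}. For lattice first-passage percolation, a power saving is an open question of Kesten; see \cite{AB} for the rotationally invariant case.

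\subsubsection{Main ingredients of the proof}
From \cite{CKN} we take the division of the infection into three stages, the estimates on its initial growth (Lemma~\ref{lem:CKN}), and the idea of covering slow regions by disjoint boxes. The use of many disjoint routes goes back to Kesten \cite{Kes}. Refining it by a grid of cells to obtain moderate deviations is due to Ganguly and Hegde \cite{GH} and to Lam and Nakajima \cite{LN}. Those two papers use curvature to choose the shape of the cells.

No curvature estimate is available for the frog model. We use instead the convex bodies
\[
\{w:\ \mu(Lv+w)+\mu(Lv-w)\le2L+\rho\},\qquad \mu(v)=1,
\]
which contain the geodesics and scale linearly in $(L,\rho)$ for every norm $\mu$. A route is chosen at random inside these bodies, and slow cells on it are bisected.

A second difficulty is that the frogs near the target both spread the infection and pay for the avoidance. To obtain a power saving, these two costs must be added. We do so by a decoupling inequality (Lemma~\ref{lem:dec}), applied at every dyadic size of the delay.

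\subsection{Organization of the paper and notation}
Section~\ref{sec:prelim} states the key propositions and collects preliminary estimates. Section~\ref{sec:lower} proves the lower bound in Theorem~\ref{theo:main} and Proposition~\ref{prop:sharp}, and Section~\ref{sec:upper} proves the upper bound. The key propositions are proved in Sections~\ref{sec:spread} and~\ref{sec:route}. The appendix bounds the nonrandom fluctuations.

\medskip\noindent\textbf{Notation.}
Let $\Lambda(z,r)=\{y\in\Z^d:|y-z|_\infty\le r\}$ and $\Lambda(r)=\Lambda(0,r)$. A minimizing chain in \eqref{eq:T} with distinct vertices is a \emph{geodesic}. We write $\T_V$ for the infimum over chains with $x_0,\dots,x_{m-1}\in V$; it depends only on the frogs in $V$. A superscript, as in $\T^{(s)}$ or $\T^{(s)}_V$, means that we also require $\tau(x_i,x_{i+1})\le s$ for all $i$. These times are measurable with respect to
\[
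\kF_s=\sigma(S^z_k:\ z\in\Z^d,\ k\le s).
\]
For $V\subset\Z^d$, let $\rmB^V_n=\{y:\min_{z\in V}\T(z,y)\le n\}$ and $\rmB_n=\rmB_n^{\{0\}}$. If $V$ is connected, so is $\rmB_n^V$. Note that $\T(x,y)\ge|y-x|_1$, and hence $\mu\ge|\cdot|_1$.

An event has \emph{$r$-overwhelming probability} if its complement has probability $O(r^{-j})$ for every $j$. Unless stated otherwise, $c$ and $C$ depend only on $d$ and on the exponents $\alpha,\beta,\gamma,\delta$. The meaning of ``large'' may depend on all fixed parameters.

\section{Preliminaries}\label{sec:prelim}
\subsection{Organization of proof and key propositions}
It suffices to consider $\alpha,\beta<1$. For $K\in\N$, let
\[
\sigma_K=\min\{n\ge0:|\rmB_n|\ge K\}.
\]
Before time $\sigma_K$ the infected set is contained in $\Lambda(K)$, so $\sigma_K$ depends only on the frogs in $\Lambda(K)$. The upper bound rests on the following statement: apart from the initial wait $\sigma_K$, it is much more costly to delay many sites than to delay one.

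\begin{prop}\label{prop:spread}
Let $\alpha\in(\ad,1)$ and $A>0$. There is $K\in\N$, with $K=1$ if $d=2$, such that for every large integer $s$ there is an event $\kG_s\in\kF_s$ with $\pp(\kG_s^c)\le e^{-A\sd(s)}$ on which
\[
\bigl|\{z\in\Lambda(2s^{1/\alpha}):\ \T(0,z)>\sigma_K+\mu(z)+4s\}\bigr|\le s/\log^3s .
\]
\end{prop}

Its main input is an estimate for the intermediate stage, which confines all substantial delays to boundedly many boxes of diffusive size.

\begin{prop}\label{prop:route}
Let $\alpha\in(\ad,1)$ and $A>0$. There is $M\in\N$ such that for every large integer $s$ there is an event in $\kF_s$, of probability at least $1-e^{-A\sd(s)}$, on which the following holds. There is a union $\kH$ of at most $M$ boxes $\Lambda(y,M\sqrt s)$, with centers $y\in\Lambda(3s^{1/\alpha})$, such that
\[
\T(p,q)\le\mu(q-p)+s\qquad\text{for all }p,q\in\Lambda(3s^{1/\alpha})\setminus\kH .
\]
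\end{prop}

\subsection{Prior estimates on the frog model}
Kubota \cite[Proposition 2.4 and Theorem 1.4]{Kub} proved that there are $\theta\in(0,1)$ and $C$ such that, for $x\ne0$,
\begin{align}
\pp(\T(0,x)\ge u)&\le Ce^{-u^\theta/C}&&\text{if }u\ge C|x|_1,\label{eq:K1}\\
\pp\bigl(|\T(0,x)-\E\T(0,x)|\ge u|x|_1^{1/2}\bigr)&\le Ce^{-u^\theta/C}&&\text{if }C(1+\log|x|_1)^{1/\theta}\le u\le|x|_1^{1/2}.\label{eq:K2}
\end{align}
We also use the following three estimates.

\begin{lem}[{\cite[Proposition 2.1 and Lemma 4.1]{CKN}}]\label{lem:CKN}\leavevmode
\begin{itemize}
\item[(i)] There is $c>0$ such that, for all large $n$,
\[
\pp\bigl(\T_{\Lambda(\sqrt n)}(0,y)\le n/4\text{ for all }y\in\Lambda(\sqrt n)\bigr)\ge1-e^{-c\sd(n)}.
\]
\item[(ii)] For all $M,A>0$ there is $K\in\N$, with $K=1$ if $d=2$, such that $\pp(\rmB^V_n\subset\Lambda(M\sqrt n))\le e^{-A\sd(n)}$ for all large $n$ and all connected $V\ni0$ with $|V|=K$.
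\item[(iii)] If $d\ge3$ and $K\in\N$, then $\pp(|\rmB_n|\le K)\le e^{-2\gd n}$ for all large $n$.
\end{itemize}
\end{lem}

For $d=2$, the bound in \cite{CKN} is $e^{-c(M)n}$, which is stronger than (ii). The next lemma is proved in the appendix.

\begin{lem}\label{lem:typ}
Let $\gamma\in(\chi,1)$ and $\delta>0$. With $r$-overwhelming probability, the following hold for all $u,u'\in\Lambda(r)$:
\begin{itemize}
\item[(i)] $|\T(u,u')-\mu(u'-u)|\le r^\gamma$;
\item[(ii)] if $\tau(u,u')=\T(u,u')$, then $\tau(u,u')\le r^\delta$.
\end{itemize}
\end{lem}

Part (ii) applies to consecutive vertices of any geodesic. Since $\gamma$ and $\delta$ can be decreased, the lemma also holds with $\Lambda(r)$ replaced by $\Lambda(Cr)$.

\subsection{Estimates on the avoidance probabilities}
Write
\[
h_n(z)=\pp(\tau(z,0)>n),\qquad f_n=1-h_n,\qquad \varphi_n=-\log h_n,
\]
so that $\Phi(n)=\sum_{z\ne0}\varphi_n(z)$. Let $e_k$ be the probability that $S^0_i\ne0$ for $1\le i\le k$. The sequence $e_k$ is nonincreasing. It satisfies $e_k=\gd+O(k^{-1/2})$ for $d\ge3$ and $e_k\sim\pi/\log k$ for $d=2$; see \cite{DE}. By time reversal,
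\begin{equation}\label{eq:e}
\sum_z\bigl(f_k(z)-f_{k-1}(z)\bigr)=e_k,\qquad\text{and also}\qquad\sum_{k=1}^se_k\le C\sd(s)\quad(s\ge3).
\end{equation}
Standard facts on the simple random walk can be found in \cite{LL}.

\begin{lem}\label{lem:Phi}
Let $t$ be a large integer and $0\le n\le t$.
\begin{itemize}
\item[(i)] We have $\varphi_n(z)\le\log t$ for $z\ne0$, and $h_n(z)\ge c$ for $z\notin\Lambda(t^{1/(2d)})$.
\item[(ii)] We have $0\le\Phi(k+1)-\Phi(k)\le C$ for all $k\ge0$.
\item[(iii)] If $d\ge3$, then $\Phi(k)=\gd k+O(\sqrt k)$. If $d=2$, then $\Phi(t)\sim\pi t/\log t$ and
\[
\Phi(t)-\Phi(n)\le C\mathfrak s_2(t-n+3)+C\sqrt t\log t .
\]
\end{itemize}
\end{lem}
\begin{proof}
A walk from $z\ne0$ must visit a neighbor of $0$ before it hits $0$, so $h_n(z)\ge e_{n+1}$. This gives the first claim of (i), and the second for $d\ge3$. For $d=2$, let $a(z)=\frac2\pi\log|z|+O(1)$ be the potential kernel. Optional stopping gives $a(z)\le h_n(z)\max_{|y|\le|z|+n}a(y)$, which proves the second claim.

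Next, $\varphi_k-\varphi_n\le(f_k-f_n)/h_k$ for $n\le k$. With \eqref{eq:e}, this gives $\Phi(k+1)-\Phi(k)\le e_{k+1}/e_{k+2}\le C$. Applied outside $\Lambda(t^{1/4})$ and combined with (i), it also gives the last inequality of (iii). The asymptotics of $\Phi$ for $d=2$ are contained in \cite[Lemma 3.1]{CKN}.

If $d\ge3$, then $f_k\le\varphi_k\le f_k+Cf_k^2$ away from $0$, and $\sum_{z\ne0}f_k(z)=\gd k+O(\sqrt k)$ by \eqref{eq:e}. Since $f_k(z)\le C|z|^{2-d}$,
\[
\sum_{z\ne0}f_k(z)^2\le C\sum_{0<|z|\le\sqrt k}|z|^{4-2d}+Ck^{-1/2}\sum_{z\ne0}f_k(z)\le C\sqrt k .\qedhere
\]
\end{proof}

The following lemma says that revealing the first $s$ steps of every frog changes the cost of avoidance by $O(\sd(s))$ in the mean square sense.

\begin{lem}[Decoupling]\label{lem:dec}
Let $t$ be large, let $0\le n\le t$ and $s\ge3$ be integers, and let $Z\subset\Z^d\setminus\Lambda(x,t^{1/(2d)})$ be finite. Then $Y=\pp(\tau(z,x)>n\text{ for all }z\in Z\mid\kF_s)$ satisfies
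\[
\E[Y^2]^{1/2}\le\exp\Bigl(-\sum_{z\in Z}\varphi_n(z-x)+C\sd(s)\Bigr).
\]
\end{lem}
\begin{proof}
Take $x=0$, and let $Y_z=\pp(\tau(z,0)>n\mid\kF_s)$. By independence and Lemma~\ref{lem:Phi}(i),
\[
\E[Y^2]=\prod_{z\in Z}\bigl(h_n(z)^2+\Var Y_z\bigr)\le\exp\Bigl(-2\sum_{z\in Z}\varphi_n(z)+C\sum_z\Var Y_z\Bigr).
\]
The variable $Y_z$ is the value at $k=s\wedge n$ of the martingale $\mathbf 1\{\tau(z,0)>k\}\,h_{n-k}(S^z_k)$. Let $P$ be the transition operator of the walk, and put $f=f_{n-k-1}$. The increment from $k$ to $k+1$ has conditional variance at most $(P(f^2)-(Pf)^2)(S^z_k)$. Since $\sum_z\pp(S^z_k=y)=1$ for every $y$, the variances of these increments, summed over $z$, are at most
\[
\|f\|_2^2-\|Pf\|_2^2\le2\langle f,f-Pf\rangle\le2e_{n-k}.
\]
The last step uses $Pf=f_{n-k}\ge f$ away from $0$, together with $f(0)=1$ and $Pf(0)=1-e_{n-k}$. Summing over $k<s\wedge n$ gives $\sum_z\Var Y_z\le2\sum_{k=1}^se_k\le C\sd(s)$.
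\end{proof}

\section{Lower bound via the avoidance event}\label{sec:lower}
In this section and the next, $\kE=\{\T(0,x)>\mu(x)+t\}$.

\subsection{Proof of the lower bound in Theorem~\ref{theo:main}}
Put $R=t^\beta+|x|^\alpha$ and $B=\Lambda(x,R)$. The event $\kE$ occurs if $\tau(z,x)>\mu(x)+t$ for all $z\neq x$. Hence
\[
\pp(\kE)\ge e^{-\Phi(\mu(x)+t)}\ge e^{-\Phi(t)-C\mu(x)}
\]
by Lemma~\ref{lem:Phi}(ii). This suffices if $0\in B$ or if $|x|+t$ is bounded. Otherwise, for a large constant $C_0$, consider the events
\begin{align*}
\kE_1&=\{\T_{B^c}(0,y)\ge\mu(y)-R\text{ for all }y\in\Lambda(\mu(x)+t)\},\\
\kE_2&=\{\tau(z,x)>t+C_0|z-x|_\infty\text{ for all }z\notin B\},\\
\kE_3&=\{\tau(z,x)>t+C_0R\text{ for all }z\in B\setminus\{x\}\}.
\end{align*}

We claim that their intersection is contained in $\kE$. Suppose that $\kE_1$ holds and $\T(0,x)\le\mu(x)+t$. Let $z$ be the last vertex before $x$ on a geodesic, and let $y$ be the first vertex of this geodesic in $B\cup\{z\}$. Then
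\[
\T(0,z)\ge\T(0,y)=\T_{B^c}(0,y)\ge\mu(y)-R\ge\mu(x)-C_0\max\{R,|z-x|_\infty\}.
\]
Thus $\tau(z,x)\le t+C_0\max\{R,|z-x|_\infty\}$, and $\kE_2$ or $\kE_3$ fails. This proves the claim.

Since $\chi\le\min\{\ad,1/2\}$, we may apply Lemma~\ref{lem:typ}(i) with $\gamma<\min\{\alpha,\beta\}$. As $\T_{B^c}\ge\T$, we get $\pp(\kE_1)\to1$ when $|x|+t\to\infty$. The Gaussian bound on the maximal displacement of a walk gives
\[
\pp(\kE_2^c)\le\sum_{|z|_\infty>R}C\exp\Bigl(-\frac{c|z|_\infty^2}{t+C_0|z|_\infty}\Bigr)\to0 .
\]
Finally, $\kE_1\cap\kE_2$ depends only on the frogs outside $B$, and $\kE_3$ only on those in $B$. Therefore
\[
\pp(\kE)\ge\tfrac12e^{-\Phi(t+C_0R)}\ge\tfrac12e^{-\Phi(t)-CR}.\qed
\]

\subsection{Proof of Proposition~\ref{prop:sharp}}
Since $\T(0,z)\ge|z|_1$, the event $\kE$ occurs if $\tau(z,x)>\mu(x)+t-|z|_1$ for all $z\ne x$. Fix a small $\eta>0$ and let $n=\lfloor t-\eta\sqrt t/2\rfloor$. For large $t$ and $|z-x|_1\ge\eta\sqrt t$, we have $\mu(x)+t-|z|_1\le n$. Using $\varphi_t-\varphi_n\ge f_t-f_n$, we obtain
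\[
\log\pp(\kE)\ge-\Phi(\mu(x)+t)+\sum_{n<k\le t}\ \sum_{|z|_1\ge\eta\sqrt t}\pp(\tau(0,z)=k).
\]
By time reversal, the inner sum is the probability that $S^0$ has not returned to $0$ by time $k$ and $|S^0_k|_1\ge\eta\sqrt t$. By the Markov property at time $\lfloor k/2\rfloor$ and the local limit theorem, it is at least $e_k-C\eta^de_{\lfloor k/2\rfloor}$. For small $\eta$ this is at least $e_k/2\ge c\sd(t)/t$. The claim follows because $\Phi(\mu(x)+t)-\Phi(t)$ is bounded for fixed $x$. \qed

\section{Upper bound on the deviation probability}\label{sec:upper}
We prove the upper bound in Theorem~\ref{theo:main}, assuming Proposition~\ref{prop:spread}. Let $s_0=\lceil t^\beta+|x|^\alpha\rceil$. Since $\Phi(t)\le Ct$, we may assume that $t$ is a large integer and that $s_0<t$. Put $s_i=2^is_0$, and let $I$ be the first index with $s_I\ge t$.

Let $A$ be a constant to be chosen, and take $K$ and $\kG_s$ from Proposition~\ref{prop:spread}. Write $\sigma=\sigma_K\wedge t$. For $d=2$ we have $\sigma=0$, and we put $\mathfrak g_2=0$. By Lemma~\ref{lem:CKN}(iii), in every dimension,
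\begin{equation}\label{eq:breed}
\pp(\sigma=j)\le C_K^2\,e^{-2\gd j},
\end{equation}
where $C_K$ depends on $K$.

\begin{lem}\label{lem:level}
There is a constant $C_2$, independent of $A$, such that for large $t$, every $s\in\{s_0,\dots,s_I\}$ and every $F\in\kF_s$,
\[
\pp(\kE\cap\kG_s\cap F)\le C_K(t+1)\,\pp(F)^{1/2}\,e^{-\Phi(t)+C_2\sd(s)}.
\]
\end{lem}
\begin{proof}
Fix a possible value $j$ of $\sigma$. Note that $\Lambda(x,t^\beta)\subset\Lambda(2s^{1/\alpha})$ and $t^\beta\le s$. For $U\subset\Lambda(2s^{1/\alpha})$ with $|U|\le s/\log^3s$, let
\[
Z_U=\Lambda(x,t^\beta)\setminus\bigl(\Lambda(x,t^{1/(2d)})\cup\Lambda(K)\cup U\bigr).
\]
There are at most $e^{Cs/\log^2s}\le e^{\sd(s)}$ such sets $U$. On $\kE\cap\kG_s$, one of them satisfies
\[
\tau(z,x)\ge\T(0,x)-\T(0,z)>t-\sigma_K-C_1s\qquad\text{for all }z\in Z_U,
\]
where $C_1$ is an integer depending only on $d$. If moreover $\sigma=j$, it follows that the event
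\[
\kE_U=\{\tau(z,x)>n\text{ for all }z\in Z_U\},\qquad n=(t-j-C_1s)_+,
\]
occurs. This is trivially true when $n=0$.

Let $Y=\pp(\kE_U\mid\kF_s)$. Since $Z_U\cap\Lambda(K)=\emptyset$, the variable $Y$ is independent of $\sigma$, and it is unchanged if we also condition on the frogs in $\Lambda(K)$. By the Cauchy--Schwarz inequality, \eqref{eq:breed} and Lemma~\ref{lem:dec},
\begin{align*}
\pp(F\cap\{\sigma=j\}\cap\kE_U)&=\E[\mathbf 1_F\mathbf 1_{\{\sigma=j\}}Y]\le\pp(F)^{1/2}\,\pp(\sigma=j)^{1/2}\,\E[Y^2]^{1/2}\\
&\le C_K\,\pp(F)^{1/2}\exp\Bigl(-\gd j-\sum_{z\in Z_U}\varphi_n(z-x)+C\sd(s)\Bigr).
\end{align*}
Since $\beta>1/2$, the Gaussian bound shows that the sites outside $\Lambda(t^\beta)$ contribute at most $1$ to $\Phi(n)$. Thus Lemma~\ref{lem:Phi}(i) gives, for large $t$,
\[
\sum_{z\in Z_U}\varphi_n(z-x)\ge\Phi(n)-1-C(\sqrt t+K^d+|U|)\log t\ge\Phi(n)-\sd(s).
\]
By Lemma~\ref{lem:Phi}(iii), we have $\Phi(n)\ge\Phi(t)-\gd j-C\sd(s)$; recall that $j=0$ when $d=2$. The terms $\gd j$ cancel, and it remains to sum over $U$ and $j$.
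\end{proof}

Choose $A\ge4C_2$ so large that $A\sd(t)\ge\Phi(t)$ for all large $t$. Considering the first $i$ for which $\kG_{s_i}$ occurs, we have
\[
\pp(\kE)\le\pp(\kE\cap\kG_{s_0})+\sum_{i=1}^I\pp(\kE\cap\kG_{s_i}\cap\kG_{s_{i-1}}^c)+\pp(\kG_{s_I}^c).
\]
The last term is at most $e^{-\Phi(t)}$. To the others we apply Lemma~\ref{lem:level}, using
\[
\pp(\kG^c_{s_{i-1}})^{1/2}\le e^{-A\sd(s_i)/4}\le e^{-C_2\sd(s_i)}.
\]
This gives $\pp(\kE)\le C_Kt^2e^{-\Phi(t)+C_2s_0}$ for large $t$, which is the upper bound in \eqref{eq:main}. \qed

\section{Leaving and invading the slow boxes: Proof of Proposition~\ref{prop:spread}}\label{sec:spread}
Take $M$ from Proposition~\ref{prop:route} with $A+1$ in place of $A$. In this section constants may depend on $M$. Put $M'=3M^2$ and $m=\lceil s/\log^4s\rceil$, and take $K$ from Lemma~\ref{lem:CKN}(ii) with the parameters $M'$ and $A+1$. Let $\kG_s\in\kF_s$ be the intersection of the following three events.
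\begin{itemize}
\item[(a)] The event of Proposition~\ref{prop:route}.
\item[(b)] For every connected $V\ni0$ with $|V|=K$, we have $\rmB^V_s\not\subset\Lambda(M'\sqrt s)$.
\item[(c)] For every union $H$ of at most $M$ boxes $\Lambda(y,M\sqrt s)$ with centers in $\Lambda(3s^{1/\alpha})$, every one of these centers $y$, and every $U\subset\Lambda(y,M\sqrt s)$ with $|U|=m$, some frog from $\Lambda(y,M'\sqrt s)\setminus H$ visits $U$ within $s$ steps.
\end{itemize}

\medskip\noindent\underline{The probability of $\kG_s$.}
The events (a) and (b) fail with probability $O(e^{-(A+1)\sd(s)})$. For (c), fix $H$, $y$ and $U$. The set $\Lambda(y,M'\sqrt s)\setminus H$ has at least $s^{d/2}$ sites. By the local limit theorem, the walk from any of them visits $U$ at least $cms^{1-d/2}$ times on average up to time $s$. From an arbitrary starting point, the mean number of such visits is at most
\[
1+\sum_{k=1}^s\min\{1,Cmk^{-d/2}\}\le
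\begin{cases}Cm\log\log s&\text{if }d=2,\\ Cm^{2/d}&\text{if }d\ge3.\end{cases}
\]
By the strong Markov property, the probability of visiting $U$ is at least the ratio of these two bounds. Hence all these frogs miss $U$ with probability at most $\exp(-cs/\log\log s)$ if $d=2$, and at most $\exp(-csm^{1-2/d})$ if $d\ge3$. There are only $\exp(O(s/\log^3s))$ choices of $(H,y,U)$. Thus $\pp(\kG_s^c)\le e^{-A\sd(s)}$ for large $s$.

\medskip\noindent\underline{The infection on $\kG_s$.}
Let $\kH$ be the set given by (a). Choose a connected $V\subset\rmB_{\sigma_K}$ with $0\in V$ and $|V|=K$. By (b) and connectedness, $|\cdot|_\infty$ takes every integer value in $[0,M'\sqrt s]$ on $\rmB^V_s$. On $\kH$ it takes at most $M(2M\sqrt s+1)$ values. So there is $p\in\Lambda(M'\sqrt s)\setminus\kH$ with $\T(0,p)\le\sigma_K+s$. By (a),
\begin{equation}\label{eq:outside}
\T(0,q)\le\sigma_K+\mu(q)+2s+C\sqrt s\qquad\text{for all }q\in\Lambda(3s^{1/\alpha})\setminus\kH .
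\end{equation}
Now let $\Lambda(y,M\sqrt s)$ be a box of $\kH$ that meets $\Lambda(2s^{1/\alpha})$. By (c), all but fewer than $m$ of its sites $z$ are visited within $s$ steps by a frog from some $q\in\Lambda(y,M'\sqrt s)\setminus\kH$. For these sites, \eqref{eq:outside} gives $\T(0,z)\le\sigma_K+\mu(z)+4s$. The number of remaining sites is at most $Mm\le s/\log^3s$. \qed

\section{Covering and random routes: Proof of Proposition~\ref{prop:route}}\label{sec:route}
The inequality $\alpha>\ad$ is equivalent to $\chi/\alpha+(1-\chi)/d<1$. We can therefore fix $\gamma\in(\chi,1)$ and $\delta\in(0,1/10)$ with
\[
\frac\gamma\alpha+\frac{(1+\delta)(1-\gamma)}d<1-2\delta .
\]
Let $\Delta=s^{1-2\delta}$, and let $b\in(s^\delta/2,s^\delta]$ and $\lambda\in[s^{(1+\delta)/d},2s^{(1+\delta)/d})$ be powers of two. Let $N=Cs^{1/\alpha}$, with $C$ so large that $\mu(q-p)\le N$ for all $p,q\in\Lambda(3s^{1/\alpha})$ and that all routes constructed below stay in $[-N,N]^d$ after rounding. For large $s$,
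\begin{equation}\label{eq:par}
(N/\lambda)^\gamma\le\Delta/\lambda,\qquad\lambda b^2\le\Delta,\qquad\sqrt s\log s=o(\Delta),\qquad\Delta(b+\log^2s)=o(s).
\end{equation}
We first define two events in $\kF_s$, which limit the number of slow boxes and of bad sites. We then show that, on these events, a random route from $p$ to $q$ is fast with positive probability.

\subsection{Covering the slow boxes}
For $z\in\Lambda(N)$ and a power of two $\ell\in[b,\sqrt s]$, call $(z,\ell)$ \emph{slow} if
\[
\T_{\Lambda(z,3\ell)}(u,u')>\ell^2\qquad\text{for some }u,u'\in\Lambda(z,\ell).
\]
This event belongs to $\kF_s$. By Lemma~\ref{lem:CKN}(i) with $n=4\ell^2$, its probability is at most $e^{-c\vartheta\ell^2}$, where $\vartheta=\sd(s)/s\ge1/\log s$.

Let $\kG'$ be the event that every family of slow pairs $(z_i,\ell_i)$ with disjoint boxes $\Lambda(z_i,3\ell_i)$ satisfies $\sum_i\ell_i^2\le M_0s$. By independence and a union bound over all families,
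\[
\pp(\kG'^c)\le e^{-c\vartheta M_0s/2}\prod_{(z,\ell)}\bigl(1+e^{-c\vartheta\ell^2/2}\bigr)\le2e^{-cM_0\sd(s)/2}.
\]
Fix $M_0$ so that this is at most $\frac12e^{-A\sd(s)}$ for large $s$.

On $\kG'$, go through the slow pairs in decreasing order of $\ell$, and keep a pair if its box $\Lambda(z,3\ell)$ is disjoint from those already kept. Call the resulting family $(z_i,\ell_i)$, and put $Q_i=\Lambda(z_i,8\ell_i)$. For every slow $(z,\ell)$, we then have $\Lambda(z,\ell)\subset Q_i$ for some $i$ with $\ell_i\ge\ell$. We claim the following.
\begin{equation}\label{eq:cover}
\begin{minipage}{0.85\textwidth}
If $(z,b)$ is slow, there is $i$ with $\Lambda(z,b)\subset Q_i$ such that either $8\ell_i>\sqrt s$, or $\T(u,u')\le64\ell_i^2$ for all $u,u'\in Q_i$.
\end{minipage}
\end{equation}
Indeed, among the $Q_i$ containing $\Lambda(z,b)$, take one with $\ell_i$ maximal. If $8\ell_i\le\sqrt s$ and $(z_i,8\ell_i)$ were slow, then $Q_i\subset Q_j$ for some $j$ with $\ell_j\ge8\ell_i$, a contradiction.

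Let $\nu=\sum_i\ell_i^2\delta_{z_i}$, a measure of total mass at most $M_0s$. For a constant $H_0$ chosen below, let
\[
\kH_0=\{p\in\Lambda(3s^{1/\alpha}):\ \nu(\Lambda(p,H_0\sqrt s))>s/4000\}.
\]
A maximal family of points $p\in\kH_0$ with disjoint boxes $\Lambda(p,H_0\sqrt s)$ has at most $4000M_0$ members. The boxes of twice the radius around them cover $\kH_0$. So $\kH_0$ is contained in a set $\kH$ of the required form, with $M=\lceil\max\{4000M_0,2H_0\}\rceil$.

\subsection{Convex bodies and bad sites}
Fix distinct $p,q\in\Lambda(3s^{1/\alpha})$, and put $D=\mu(q-p)$ and $v=(q-p)/D$. For $L,\rho>0$, define
\[
\kK(L,\rho)=\{w\in\R^d:\ \mu(Lv+w)+\mu(Lv-w)\le2L+\rho\}.
\]
This set is convex and symmetric, and it contains $Lv$. By the triangle inequality it increases with $L$ and $\rho$, and
\begin{equation}\label{eq:body}
\kK(\eta L,\eta\rho)=\eta\kK(L,\rho)\quad(\eta>0),\qquad\{\mu\le\rho/2\}\subset\kK(L,\rho)\subset\{\mu\le L+\rho/2\}.
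\end{equation}

Let $L=2^{-j}D\ge\Delta$ with $j\geq1$. A \emph{level} is a number $r=2^{-k}L$ with $b/4<r\le L/\lambda$. For a level $r$, put
\[
\rho=\max\{r^\gamma,\Delta r/L\},\qquad W=\kK(2r,5\rho).
\]
By \eqref{eq:par}, we have $\rho\le\min\{r,\Delta/\lambda\}$. Hence \eqref{eq:body} gives
\begin{equation}\label{eq:W}
W\subset\{\mu\le5r\},\qquad W\subset(5/\lambda)\,\kK(L,\Delta).
\end{equation}
Call a site $z\in\Lambda(N)$ \emph{bad} for $(p,q,L,r)$ if
\[
\T^{(s)}_{z+W}(z,z+y)>\mu(y)+\rho\qquad\text{for some }y\in(rv+\kK(r,2\rho))\cap\Z^d .
\]

\begin{lem}\label{lem:bad}
Uniformly in all parameters, a given site is not bad with $s$-overwhelming probability.
\end{lem}
\begin{proof}
Take $z=0$. Since $r\ge s^\delta/8$, we may assume that the conclusions of Lemma~\ref{lem:typ} hold in $\Lambda(4r)$, with the bound $r^\gamma\le\rho$ in (i) and the bound $r^{\alpha/2}\le s$ in (ii).

Let $y=rv+u$ with $u\in\kK(r,2\rho)$. Then $\mu(y)\le3r$ and $\T(0,y)\le\mu(y)+\rho\le4r$. So a geodesic from $0$ to $y$ lies in $\Lambda(4r)$, and each of its frogs is used for at most $s$ steps. Every vertex $w$ of this geodesic satisfies $\T(0,w)+\T(w,y)=\T(0,y)$, and hence $\mu(w)+\mu(y-w)\le\mu(y)+3\rho$. As $2rv-w=(rv-u)+(y-w)$, we get
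\begin{align*}
\mu(2rv+w)+\mu(2rv-w)&\le2r+\mu(w)+\mu(rv-u)+\mu(y-w)\\
&\le2r+\mu(rv-u)+\mu(rv+u)+3\rho\le4r+5\rho .
\end{align*}
Thus $w\in W$, and $\T^{(s)}_W(0,y)=\T(0,y)\le\mu(y)+\rho$.
\end{proof}

Let $\kG''\in\kF_s$ be the event that, for every $(p,q,L,r)$, there do not exist $\lambda^d$ bad sites $z$ with pairwise disjoint sets $z+W$. By independence and Lemma~\ref{lem:bad}, the failure probability for one quadruple is at most
\[
\bigl(|\Lambda(N)|\,\pp(0\text{ is bad})\bigr)^{\lambda^d}\le e^{-\lambda^d}\le\exp(-s^{1+\delta}).
\]
There are polynomially many quadruples, so $\pp(\kG'\cap\kG'')\ge1-e^{-A\sd(s)}$ for large $s$. On $\kG''$, taking a maximal disjoint family shows that
\begin{equation}\label{eq:badcover}
\text{the bad sites for $(p,q,L,r)$ are covered by at most $\lambda^d$ translates of $2W$.}
\end{equation}

\subsection{The random route}
From now on we fix a realization of the frogs in $\kG'\cap\kG''$, and distinct $p,q\in\Lambda(3s^{1/\alpha})\setminus\kH_0$. We denote by $\mathbf P$ and $\mathbf E$ the probability and expectation for an auxiliary random polygonal line from $p$ to $q$, called the \emph{route}.

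If $D\le4\Delta$, the route has vertices $p$, $p+w$, $q$, where $w$ is uniform in $\{\mu\le\Delta\}$. Otherwise let $L_j=2^{-j}D$, and define $J$ by $\Delta\le L_J<2\Delta$. Choose independent points $w_j$ uniformly in $\frac1{10}\kK(L_j,\Delta)$, for $1\le j\le J$. The vertices of the route are then
\[
p,\quad p+L_Jv+w_J,\ \dots,\ p+L_1v+w_1=q-L_1v+w_1,\ \dots,\ q-L_Jv+w_J,\quad q .
\]
In both cases we call the first and last segments \emph{short} and the others \emph{long}.

The long segments come in pairs, one pair for each $L=L_j$ with $2\le j\le J$. The increments of a pair are $Lv\pm u$, where $u=w_{j-1}-w_j\in\frac3{10}\kK(L,\Delta)$; here we used $\kK(2L,\Delta)\subset2\kK(L,\Delta)$. By \eqref{eq:body}, each of the two segments has $\mu$-length between $L/2$ and $3L/2$. Their lengths add up to at most $2L+\Delta$. Therefore
\begin{equation}\label{eq:length}
\text{the total $\mu$-length of the long segments is at most }D+C\Delta\log s .
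\end{equation}

\begin{lem}\label{lem:hit}
A long segment associated with $L$ meets a given translate of $\eta\kK(L,\Delta)$, where $0<\eta\le1$, with $\mathbf P$-probability at most $C\eta^{d-1}$.
\end{lem}
\begin{proof}
Write $\kK=\kK(L,\Delta)$. The increment of the segment lies in $2\kK$. Divide the segment into $\lceil1/\eta\rceil$ equal parts. If it meets $z+\eta\kK$, then one of the division points lies in $z+3\eta\kK$. Each division point is a deterministic vector plus a convex combination of $w_{j-1}$ and $w_j$. One of the two coefficients is at least $1/2$, so this point has density at most $C/\mathrm{vol}(\kK)$. A union bound gives $C\eta^{-1}\eta^d$.
\end{proof}

We need two consequences. First, let $X_1$ be the sum of $\ell_i^2$ over all $i$ such that the route meets $z_i+[-9\ell_i,9\ell_i]^d$. By \eqref{eq:body} and Lemma~\ref{lem:hit}, the long segments meet a given one of these cubes with probability at most $C\sqrt s\log s/\Delta$. The random endpoint of a short segment lies within distance $C\Delta$ of the fixed endpoint and has density at most $C\Delta^{-d}$. The direction of this segment thus has a bounded density on the sphere. So the short segments meet the cube with probability at most $C/H_0$, unless $z_i\in\Lambda(p,H_0\sqrt s)\cup\Lambda(q,H_0\sqrt s)$. Since $p,q\notin\kH_0$,
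\[
\mathbf E X_1\le\frac s{2000}+CM_0s\Bigl(\frac1{H_0}+\frac{\sqrt s\log s}\Delta\Bigr)\le\frac s{1000},
\]
if we fix $H_0$ large in terms of $M_0$ and then take $s$ large.

Second, for each level $r$, divide a long segment associated with $L$ into $L/r$ equal \emph{cells}. A cell is \emph{bad} if the integer part of its initial point is bad for $(p,q,L,r)$. By \eqref{eq:badcover}, the initial point of a bad cell lies in one of at most $\lambda^d$ translates of $3W$, and these translates do not depend on the route. By \eqref{eq:W} and Lemma~\ref{lem:hit}, the segment meets each translate with probability at most $C\lambda^{1-d}$. A translate has $\mu$-diameter at most $30r$, while a cell has $\mu$-length at least $r/2$. So it contains at most $61$ initial points. Summing over segments and levels, we find that the total number $X_2$ of bad cells satisfies
\[
\mathbf EX_2\le C\lambda^d\lambda^{1-d}\log^2s=C\lambda\log^2s .
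\]
By Markov's inequality, we can therefore fix a route with
\begin{equation}\label{eq:good}
X_1\le s/200\qquad\text{and}\qquad X_2\le C\lambda\log^2s .
\end{equation}

\subsection{The passage time along the route}
Divide each long segment into its $\lambda$ cells of level $L/\lambda$. Replace every bad cell by its two halves, and repeat, stopping at the last level $r\in(b/4,b/2]$. Each replacement adds one cell, so by \eqref{eq:good} we end with at most $C\lambda\log^2s$ cells. Divide also the short segments into $O(\Delta/b)$ pieces of $\mu$-length at most $b/2$. Taking integer parts of all division points gives a chain of sites from $p$ to $q$, whose steps are of two kinds.

\emph{Steps from cells that are not bad.} A cell of level $r$ has increment in $rv+\kK(r,\Delta r/L)\subset rv+\kK(r,\rho)$. After rounding, its increment lies in $rv+\kK(r,2\rho)$, since $\rho$ is large. The passage time of the step thus exceeds the $\mu$-length of the cell by at most $2\rho\le2\Delta/\lambda$. By \eqref{eq:length}, these steps take total time at most $D+C\Delta\log^2s$.

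\emph{The remaining steps.} These come from bad cells of the last level or from short segments. There are at most $C(\lambda\log^2s+\Delta/b)$ of them, and each goes from a site $z$ to a site of $\Lambda(z,b)$. If $(z,b)$ is not slow, the step takes time at most $b^2$. By \eqref{eq:par}, all such steps take total time $o(s)$.

If $(z,b)$ is slow, we assign the step to the box $Q_i$ given by \eqref{eq:cover}, which contains both of its endpoints. The index $i$ is counted in $X_1$, so $64\ell_i^2\le64X_1<s/3$. Hence the second alternative of \eqref{eq:cover} holds. For each such $i$ in turn, replace the part of the chain between its first and last visits to $Q_i$, if any, by a single step. This removes all steps assigned to $Q_i$ and adds a time of at most $64\ell_i^2$.

Altogether, for large $s$,
\[
\T(p,q)\le D+C\Delta\log^2s+o(s)+64X_1\le\mu(q-p)+s .
\]
This proves Proposition~\ref{prop:route} and completes the proof of Theorem~\ref{theo:main}. \qed

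\appendix
\section{Proof of Lemma~\ref{lem:typ}}
Write $\bT(x)=\E\T(0,x)$. This function is subadditive, and $\mu(x)\le\bT(x)\le C|x|_1$ by subadditivity and \eqref{eq:K1}.

\medskip\noindent\underline{Part (ii).}
By \eqref{eq:K1}, with $r$-overwhelming probability, $\T(u,u')\le C|u'-u|_1+r^\delta/2$ for all $u,u'\in\Lambda(r)$. By the Gaussian bound, we may also assume that $|S^u_k-u|_1\le k/(4C)$ for all $u\in\Lambda(r)$ and $k\ge r^\delta$. If $\tau(u,u')=\T(u,u')=k>r^\delta$, then $k\le k/4+k/2$, which is impossible.

\medskip\noindent\underline{Part (i).}
For every $\gamma\in(\chi,1)$, with $r$-overwhelming probability,
\begin{equation}\label{eq:mean}
|\T(u,u')-\bT(u'-u)|\le r^\gamma\qquad\text{for all }u,u'\in\Lambda(r).
\end{equation}
This follows from the definition of $\chi$ when $|u'-u|\ge r^{\gamma/2}$, and from \eqref{eq:K1} otherwise. It remains to prove that, for every $\gamma\in(\chi,1)$,
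\begin{equation}\label{eq:nonrandom}
\bT(x)-\mu(x)\le C|x|^\gamma .
\end{equation}
We adapt the convex hull method of Alexander \cite{Ale}, in the form given to it by Tessera \cite{Tes}. For $r\in\N$, let
\[
V_r=\{y\in\Z^d:\bT(y)\le r+3r^\gamma\}.
\]

Let $r$ be large and $x\in V_{r^2}$. By \eqref{eq:mean}, part (ii) and a union bound over translates, there is a realization with the following properties:
\begin{itemize}
\item $\T(0,x)\le r^2+5r^{2\gamma}\le r(r+r^\gamma)$;
\item every step of a geodesic from $0$ to $x$ takes time at most $r^\gamma$;
\item $\bT(u'-u)\le\T(u,u')+r^\gamma$ for all $u\in\Lambda(2r^2)$ and $u'\in\Lambda(u,3r)$.
\end{itemize}
For $0\le i\le r$, let $u_i$ be the first vertex of the geodesic with $\T(0,u_i)\ge i\,\T(0,x)/r$. Then $\T(u_{i-1},u_i)\le r+2r^\gamma$, and so $u_i-u_{i-1}\in V_r$. Hence $r^{-2}V_{r^2}\subset r^{-1}\conv V_r$. Iterating, we obtain $n^{-1}V_n\subset r^{-1}\conv V_r$ for $n=r^{2^k}$ and every $k$. If $\mu(w)<1$, then $\lfloor nw\rfloor\in V_n$ for large $n$. Since $\conv V_r$ is closed, it follows that
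\[
\{\mu\le r\}\subset\conv V_r .
\]

Now let $R=\mu(x)$ be large, and take $r=\lfloor R/(4d+4)\rfloor$. By Carath\'eodory's theorem, $x=\sum_{i=0}^da_iy_i$ with $y_i\in V_r$, $a_i\ge0$ and $\sum_ia_i=R/r$. The site $x'=\sum_i(a_i-\lfloor a_i\rfloor)y_i\in\Z^d$ satisfies
\[
\mu(x')\le(r+3r^\gamma)\sum_i(a_i-\lfloor a_i\rfloor)\le R/2 .
\]
By subadditivity,
\[
\bT(x)\le(r+3r^\gamma)\sum_i\lfloor a_i\rfloor+\bT(x')\le(r+3r^\gamma)\frac Rr+\bT(x')-\mu(x').
\]
Thus $\bT(x)-\mu(x)\le CR^\gamma+\bT(x')-\mu(x')$. Iterating this inequality gives \eqref{eq:nonrandom}. \qed

\end{document}
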